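# Universal chaos of charged string loops in Reissner–Nordström and other asymptotically flat backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that axisymmetric string loops with any charge and current move chaotically, at all sufficiently large energies, in every stationary, axisymmetric, circular and asymptotically flat background of positive mass. This includes the Reissner–Nordström and Kerr–Newman black holes and naked singularities, as well as rotating stars. After a rescaling, the Poincaré map has the same high-energy limit in all these backgrounds, namely the Hénon–Devaney map. At finite large energy, every non-constant sequence of contractions above and below the centre is realized by a trajectory. Hence trapped, ejected and unbounded oscillatory motions occur in all combinations of past and future, and the topological entropy is at least ln 2 per oscillation. We construct horseshoes and exclude a second analytic integral. We also show that the Hausdorff dimension of the boundary between upward and downward ejection tends to the maximal value 2 as the energy grows. In the flat Coulomb field the same results hold for attracting charges, while for repelling charges there is no chaos at any energy.

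## 1 Introduction

Circular current-carrying string loops moving along the axis of a Schwarzschild black hole were studied by Larsen [1], whose Poincaré sections indicated that the motion is not integrable. For Nambu–Goto loops, Frolov and Larsen [2] found numerically a fractal boundary between capture, forward escape and backward escape. They measured the dimension $1.65\pm0.03$ at $E=14M$ and observed a slow growth with energy. Later work treated the Kerr spacetime, where loops serve as a model of jets [3, 4], and ring strings around charged black holes [5].

Oteev, Kološ and Stuchlík [6] added the Coulomb interaction between the loop and a Reissner–Nordström (RN) black hole. They classified trajectories by an effective potential and stated that the dynamics is chaotic and non-integrable, even in the flat limit. The evidence for chaos in these works is numerical or rests on the loss of a symmetry. Differential Galois theory has been used to exclude integrals for strings in particular brane backgrounds [7], but that method does not construct real chaotic trajectories.

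Here we prove the existence of chaos, describe its structure, and show that it depends only on the monopole part of the field. A loop of high energy feels the centre mainly during the short time in which it is contracted, and it then receives an axial kick. The rescaled heights $u_k$ of successive contractions obey, in the limit,

$$u_{k+1}-2u_k+u_{k-1}=-\frac1{u_k}. \tag{1}$$

This recurrence was introduced by Hénon in the restricted three-body problem, and Devaney showed that it is topologically conjugate to the baker transformation [8]; see also [9]. We are not aware of its earlier appearance in string dynamics.

Our estimates are uniform out to infinite distance along the axis. This allows us to obtain the complete symbolic dynamics at finite energy (Theorem 1), besides horseshoes and non-integrability (Theorem 2) and the limiting dimension of the ejection boundary (Theorem 3). The use of symbolic dynamics to produce oscillatory motions and to exclude analytic integrals follows the work of Sitnikov, Alekseev and Moser on the three-body problem [10].

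We use signature $(-,+,+,+)$ and put $G$, the speed of light and the string tension equal to one. The positive constants $C,c$ and those implied by $O(\cdot)$ may depend on the background and on the loop charge and current, but not on the energy or the initial data.

## 2 Dynamics in stationary axisymmetric spacetimes

Let $\mathbf r=(x^1,x^2,z)$ be Cartesian coordinates, $r=|\mathbf r|$, and let $x,\phi$ be polar coordinates in the $(x^1,x^2)$ plane. We consider

$$ds^2=-N^2dt^2+\gamma_{ij}(dx^i-wK^idt)(dx^j-wK^jdt),\qquad A=A_t\,dt+A_\phi\,d\phi, \tag{2}$$

where $K=\partial_\phi$. The fields are invariant under $\partial_t$ and $K$, and $K$ is $\gamma$-orthogonal to the half-planes $\phi=\text{const}$. We write $\varpi^2=g_{\phi\phi}$ and distinguish two situations.

**Flat.** The metric is Minkowski, $M=0$, and $A=-Q\,dt/r$.

**Massive.** For $r>r_0$ and some $M>0$,

$$
\begin{aligned}
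N^2&=1-\frac{2M}r+O(r^{-2}),&\gamma_{ij}&=\Big(1+\frac{2M}r\Big)\delta_{ij}+O(r^{-2}),\\
\varpi^2&=x^2\Big[1+\frac{2M}r+O(r^{-2})\Big],& w&=O(r^{-3}),\\
A_t&=-\frac Qr+O(r^{-2}),& A_\phi&=x^2\,O(r^{-3}).
\end{aligned}\tag{3}
$$

The remainders are smooth, and each derivative improves their decay by one power of $r$. We assume no field equations, no equatorial symmetry, and nothing about $r\le r_0$. Appendix A verifies (3) for the whole Kerr–Newman family.

### 2.1 Hamiltonian formalism for the string loop

The loop has conserved energy $E$, charge density $\Omega$ and current parameter $n$. Put

$$J^2=\frac{\Omega^2+n^2}2,\qquad \mathcal J=\frac{\Omega^2+(n+A_\phi)^2}2,\qquad q=\Omega Q .$$

The motion is governed by the Hamiltonian [1, 6]

$$2H=g^{\mu\nu}(\Pi_\mu-\Omega A_\mu)(\Pi_\nu-\Omega A_\nu)+\Big(\varpi+\frac{\mathcal J}\varpi\Big)^2-\frac{\Omega^2(n+A_\phi)^2}{\varpi^2},\tag{4}$$

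with $H=0$, $\Pi_t=-E$ and $\Pi_\phi=-\Omega n$. A dot denotes the derivative with respect to the corresponding affine parameter, and we take $\dot t>0$.

The last term of (4) cancels the azimuthal kinetic term. The remaining singular term $J^4/\varpi^2$ has the form of a centrifugal potential. The meridional motion is therefore that of the three-dimensional system

$$2H=\gamma^{ij}P_iP_j+\varpi^2+2\mathcal J+\frac{\mathcal J^2-J^4}{\varpi^2}-\frac{[E+\Omega A_t+\Omega w(n+A_\phi)]^2}{N^2}\tag{5}$$

with auxiliary angular momentum $P_\phi=J^2$. This Hamiltonian is smooth on the axis. For $J=0$ the loop shrinks to a point of the axis and expands again, as in [2].

Substitution of (3) gives

$$H=\tfrac12\big(|\mathbf P|^2+x^2-E^2\big)+J^2-\frac{M(E^2+|\mathbf P|^2-x^2)-qE}{r}+\dots\tag{6}$$

The omitted terms are the products of $P_iP_j$, $x^2$, $E^2$, $E$ and $1$ with coefficients $O(r^{-2})$. In the flat case the only omitted term is $-q^2/2r^2$.

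### 2.2 Scaled variables and oscillation phase

We call the loop *attracted* if the background is massive, with $q$ of either sign, or if it is flat and $q<0$. For an attracted loop of large energy define

$$\kappa=2ME-q,\quad \lambda=\sqrt{2\pi\kappa},\quad \epsilon=\frac\lambda E,\quad \ell=\frac{J^2}{E^2},\quad L=\ln\frac1\epsilon,\quad \delta=\epsilon L^5. \tag{7}$$

In the massive case $\epsilon^2\sim4\pi M/E$, and in the flat case $\epsilon=\sqrt{2\pi|q|}/E$. In both cases $\epsilon,\delta\to0$ as $E\to\infty$, and $\ell=O(\epsilon^2)$.

Write

$$\mathbf r/E=\boldsymbol\rho=(\xi,\epsilon y),\qquad \mathbf P/E=(\eta,\epsilon p),\qquad \xi,\eta\in\mathbb R^2,\qquad\rho=|\boldsymbol\rho|,$$

so that $z=\lambda y$ and $P_z=\lambda p$. Then (6) becomes

$$\frac H{E^2}=\tfrac12\big(|\xi|^2+|\eta|^2+\epsilon^2p^2-1\big)+\ell+W,\qquad W=-\frac{\epsilon^2b}{2\pi\rho}+R,\tag{8}$$

$$b=\frac{ME(1+|\eta|^2+\epsilon^2p^2-|\xi|^2)-q}{\kappa}.$$

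In both cases $R$ is a polynomial of degree at most two in $(\xi,\eta,\epsilon p)$. Its coefficients are functions of $\boldsymbol\rho$ whose derivatives of order $j\ge0$ are $O(\epsilon^4\rho^{-2-j})$. The equations of motion are

$$\dot\xi=\eta+\partial_\eta W,\quad \dot\eta=-\xi-\partial_\xi W,\quad \dot y=p+\epsilon^{-2}\partial_pW,\quad \dot p=-\epsilon^{-2}\partial_yW. \tag{9}$$

Since $\xi\times\eta=\ell$, we may write, up to a rotation about the axis,

$$\xi=\Big(\alpha\sin\psi,\,-\frac\ell\alpha\cos\psi\Big),\qquad \eta=\Big(\alpha\cos\psi,\,\frac\ell\alpha\sin\psi\Big).\tag{10}$$

The phase, defined modulo $\pi$, is $\psi=\frac12\arg(|\eta|^2-|\xi|^2+2i\,\xi\cdot\eta)$. For $|\alpha-1|\le\frac12$ this gives

$$\partial_\xi\psi=O(1),\qquad \partial_\eta\psi=\frac{(|\eta|^2-|\xi|^2)\,\xi-2(\xi\cdot\eta)\,\eta}{(\alpha^2-\ell^2/\alpha^2)^2}=O(|\xi|).\tag{11}$$

At $\psi=0$ the radial momentum changes from negative to positive, and we call this event a *contraction*. At $\psi=\pi/2$ the loop is fully expanded.

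We work in the region

$$\sigma\equiv\sqrt{\sin^2\psi+\epsilon^2y^2}\ge\frac\epsilon{8L},\qquad |p|\le L^2,\qquad|\alpha-1|\le\tfrac12. \tag{12}$$

Here $\ell=O(\epsilon L\sigma)$, so $\rho$ is comparable to $\sigma$. In the massive case $r\ge c\lambda/L\to\infty$, so (3) applies.

Since $|\xi|\le\min(\rho,2)$, the quantities $W$, $\partial_\eta W$, $|\xi|\,\partial_\xi W$ and $\partial_\alpha W$ are all $O(\epsilon^2/\sigma)=O(\epsilon L)$. The constraint

$$(\alpha+\ell/\alpha)^2=1-\epsilon^2p^2-2W\tag{13}$$

therefore has a unique solution $\alpha(y,p,\psi)=1+O(\epsilon L)$. It follows, using also (9) and (11), that

$$\dot\psi=1+O(\epsilon L),\qquad\rho=\sigma\,[1+O(\epsilon L)],\qquad b=b_0+O(\epsilon L),$$

where $b_0=\cos^2\psi$ in the massive case and $b_0=1$ in the flat case.

We can now use $\psi$ as time. With $\partial_pR=O(\epsilon^5/\sigma^2)$ and $\partial_yR=O(\epsilon^5/\sigma^3)$, Eq. (9) reduces to

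$$\frac{dy}{d\psi}=p+O(\epsilon L^3),\qquad \frac{dp}{d\psi}=-\frac{\epsilon^2}{2\pi\sigma^3}\Big[\big(b_0+O(\epsilon L)\big)y+O(\epsilon)\Big].\tag{14}$$

## 3 String loop in electric and gravitational fields

### 3.1 Repelled string loop in flat spacetime

We first settle the cases in which the loop is not attracted. For $M=q=0$ the momentum $P_z$ is conserved and the motion is integrable.

Let $M=0$ and $q>0$, which implies $J>0$. Evolution in $t$ is generated by

$$E=\sqrt{P_x^2+P_z^2+(x+J^2/x)^2}+q/r .$$

At fixed $E$ the momenta, $x$ and $1/x$ are bounded, so the flow is complete. From (5),

$$(z\dot z)^{\displaystyle\cdot}=\dot z^2+\frac{q\,(E-q/r)}{r^3}\,z^2.\tag{15}$$

This is positive outside the invariant equatorial set $z=\dot z=0$.

If a trajectory is bounded in the future or in the past, then $z\dot z$ is constant on the corresponding limit set, which is therefore equatorial. On a trajectory bounded in both directions, the monotone function $z\dot z$ tends to zero at both ends. Such a trajectory is itself equatorial, and hence periodic or stationary.

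Now let $Z$ be the compact set of states with $E\le E_1$ and $|z|\le z_1$ for which $z\dot z\le0$ at all future times. Its forward images are nested and have equal phase volume. Their intersection consists of bounded trajectories and has volume zero. Thus $Z$ has volume zero, and so does its time reverse.

Consequently, on an open invariant set of full measure, $z\dot z$ has exactly one zero along each trajectory, and this zero is simple. The loop radius $x_*$ at that moment is an integral of motion, real-analytic by the implicit function theorem. It is independent of $E$, because at that moment either $\partial E/\partial P_z$ or $\partial E/\partial z$ is nonzero. We have shown:

**Proposition 1.** *For a repelled loop in flat spacetime, every trajectory bounded in both time directions is equatorial and periodic or stationary. A second independent real-analytic integral exists on an open invariant set of full measure.*

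The ejection of repelled loops in flat spacetime, attributed to chaos in [6], is thus regular scattering.

### 3.2 Attracted string loop and the universal map

On the section $\psi=\pi/2$ modulo $\pi$ we use the coordinates

$$v=\pi p,\qquad u=y+v/2 .$$

Thus $\lambda u$ is the height at which a free loop would next contract. We compute the return map $T(u,v)=(u',v')$ on the unbounded set

$$D=\{\,|u|\ge 1/(4L),\ |v|\le L\,\}.$$

Start at $\psi=-\pi/2$ and put

$$\tau=\epsilon|u|,\qquad\sigma_0=\sqrt{\sin^2\psi+\tau^2},\qquad g(u)=\frac1{|u|(1+\epsilon|u|)} .$$

Since $|\sin\psi|\ge2|\psi|/\pi$, the integrals over $[-\pi/2,\pi/2]$ satisfy

$$\int\frac{d\psi}{\sigma_0^3}\le\frac C{\tau^2(1+\tau)},\qquad\int\frac{|\psi|\,d\psi}{\sigma_0^3}\le\frac C{\tau(1+\tau)},\qquad\int\frac{\psi^2d\psi}{\sigma_0^3}\le\frac C\tau.\tag{16}$$

Consider the largest initial subinterval on which

$$|p|\le L^2,\qquad|y-u|\le L^2|\psi|+\epsilon L^4.\tag{17}$$

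Both inequalities are strict at the start. On this subinterval $|\sigma-\sigma_0|\le\epsilon|y-u|=O(\delta)\,\sigma_0$, because $\epsilon\le4L\sigma_0$. Hence (12) holds, and (14) gives

$$\frac{dp}{d\psi}=-\frac{\epsilon^2}{2\pi\sigma_0^3}\Big[\big(b_0+O(\delta)\big)u+O(L^2|\psi|)\Big].\tag{18}$$

By (16),

$$\int\Big|\frac{dp}{d\psi}\Big|\,d\psi\le Cg(u)=O(L),\qquad\int\Big|\psi\frac{dp}{d\psi}\Big|\,d\psi=O(\epsilon L^3).\tag{19}$$

Integrating the first equation of (14) by parts and using (19), we get

$$y(\psi)=u+\psi\,p(\psi)+O(\epsilon L^3),\qquad p(\psi)=O(L).\tag{20}$$

For small $\epsilon$ these bounds are strictly stronger than (17). The subinterval therefore extends to $\psi=\pi/2$.

Equation (20) at $\psi=\pi/2$ and the integral of (18) now give

$$u'=u+v'+O(\delta),\qquad v'=v-\frac{\Phi(\epsilon|u|)}u+O\big(\delta\,g(u)\big),\tag{21}$$

where

$$\Phi(\tau)=\frac{\tau^2}2\int_{-\pi/2}^{\pi/2}\frac{b_0\,d\psi}{(\sin^2\psi+\tau^2)^{3/2}} .$$

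The function $\Phi$ is continuous and positive. Substituting $\psi=\tau s$ and using dominated convergence, we find $\Phi(0^+)=\frac12\int_{\mathbb R}(1+s^2)^{-3/2}ds=1$. Also $\tau\Phi(\tau)$ has a positive limit at infinity. Thus $(1+\tau)\Phi(\tau)$ lies between two positive constants. Together with the derivative bounds of Appendix B, this proves:

**Proposition 2.** *For an attracted loop of sufficiently large energy, $T$ is defined and smooth near $D$. There is a constant $C_1\ge1$, independent of $E$, such that on $D$*

$$|u'-u-v'|\le1,\qquad C_1^{-1}g(u)\le(v-v')\,\mathrm{sgn}\,u\le C_1g(u).\tag{22}$$

*During the oscillation $r\ge\lambda|u|/2$ and $z=\lambda[u+O(L)]$. The contraction occurs at $z=\lambda[u+O(\delta)]$, which has the sign of $u$. As $E\to\infty$, $T$ converges in $C^1$ on compact subsets of $\{u\ne0\}$ to*

$$T_\infty(u,v)=\big(u+v-1/u,\ v-1/u\big).\tag{23}$$

Orbits of (23) obey (1). The mass and the charges enter only through the length $\lambda$, while the spin and the higher multipoles drop out. In the original variables the limiting kick is $\Delta P_z=-(4ME-2q)/z$, the sum of the Einstein and Rutherford deflections of an ultrarelativistic string element.

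## 4 Chaotic oscillations of string loops

From now on the loop is attracted. The *itinerary* of a trajectory is the sequence $(s_k)_{k\in\mathbb Z}$ of the signs of $z$ at its contractions. For an orbit $(u_k,v_k)$ of $T$ in $D$ we have $s_k=\mathrm{sgn}\,u_k$. A *run* is a maximal block of equal signs.

### 4.1 Bound on the axial velocity

Take any two-sided sequence $(u_k,v_k)$ with $u_k\neq0$ whose consecutive terms obey (22), and suppose that its runs have length at most $m$. We claim that

$$|v_k|\le V,\qquad\frac1{4C_1V}\le|u_k|\le m(V+1),\qquad V=6\sqrt{C_1\,[1+\min(\ln m,L)]}.\tag{24}$$

Suppose the first bound fails. After shifting the index and, if necessary, changing all signs, we have $v_0=\beta>V$. Then

$$C_1\sum_{i=1}^mg(i\beta/3)\le\frac{3C_1}\beta\sum_{i=1}^m\frac1{i(1+\epsilon i)}\le\frac{3C_1}\beta\,[3+\min(\ln m,L)]\le\frac\beta2.\tag{25}$$

Since $u_0-u_{-1}\ge\beta-1$, either $u_0\ge\beta/3$ or $u_{-1}\le-\beta/3$.

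In the first case, (22) and (25) give by induction $v_i\ge\beta/2$ and $u_i\ge(i+1)\beta/3$ for $0\le i\le m$. In the second case, the same induction backwards gives $v_{-i}\ge\beta/2$ and $u_{-1-i}\le-(i+1)\beta/3$. Either way there is a run longer than $m$, which is a contradiction.

The upper bound on $|u_k|$ follows because a term of opposite sign is at most $m$ steps away. The lower bound follows from $g(u_k)\le2C_1V$, since $g(u)\ge1/(2|u|)$ for $|u|\le1$.

The bound $V$ has two uses. It is $O(\sqrt L)$ uniformly in $m$, and it is $O(\sqrt{1+\ln m})$ uniformly in $E$. Using the first, we fix $E_0$ so that for $E\ge E_0$ Proposition 2 holds and $C_1V<L$ for all $m$.

### 4.2 Trajectories with prescribed itinerary

Let $E\ge E_0$, and let $(s_k)$ be non-constant and of period $m$. We look for a solution of

$$T(u_k,v_k)-(u_{k+1},v_{k+1})=0,\qquad k\in\mathbb Z/m\mathbb Z,\tag{26}$$

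in the box $1/(4L)\le s_ku_k\le2mL$, $|v_k|\le L$.

Let $T_*$ be the map $v'=v-g(u)\,\mathrm{sgn}\,u$, $u'=u+v'$. Every convex combination of $T$ and $T_*$ satisfies (22). By (24), none of the corresponding systems (26) has a solution on the boundary of the box. The Brouwer degree of (26) is therefore the same for $T$ and $T_*$.

For $T_*$, the system says that $v_k=u_k-u_{k-1}$ and that $(u_k)$ is a critical point of

$$\mathcal A=\sum_k\Big[\tfrac12(u_{k+1}-u_k)^2-\int_1^{|u_k|}g(s)\,ds\Big]$$

in the orthant $s_ku_k>0$. The Hessian of $\mathcal A$ is positive definite, because $g'(s)<0$ for $s>0$. The function $\mathcal A$ tends to $+\infty$ at the boundary of the orthant. It also does so at infinity, since both signs occur and $\int_1^\infty g<\infty$.

There is thus exactly one critical point. It is nondegenerate, and it lies inside the box by (24). The degree is $\pm1$, so (26) has a solution for $T$.

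Now let $(s_k)$ be any non-constant sequence, with $s_{k_0}\ne s_{k_0+1}$. Repeat the block $|k|\le I$ periodically and take the orbit just constructed. For large $I$ it satisfies

$$|u_k|\le(|k-k_0|+1)(L+1),\tag{27}$$

as does every orbit in $D$ with a sign change at $k_0$. As $I\to\infty$, a diagonal subsequence converges to an orbit in $D$ with itinerary $(s_k)$. The bound $|u_k|\ge c/\sqrt L$ from (24) passes to the limit. We have proved:

**Theorem 1.** *For an attracted loop with any $\Omega$ and $n$, there is $E_0$ such that for every $E\ge E_0$ each non-constant sequence in $\{+,-\}^{\mathbb Z}$ is the itinerary of a trajectory of energy $E$. Its Poincaré orbit lies in $D$, and $r\ge c\lambda/\sqrt L$ along it. Periodic sequences are realized by periodic trajectories.*

In a massive background these trajectories stay at $r\ge c\sqrt{E/\ln E}$, far from any horizon, singularity or stellar surface.

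### 4.3 Types of trajectories and entropy

For an orbit in $D$, Eq. (22) shows that the sum of $g(u_k)$ over any run is at most $2C_1L$. Long runs must therefore reach large $|u_k|$, and $|u_k|\to\infty$ along an infinite run. Conversely, $|u_k|\le m(L+1)$ in a run of length $m$. The future of the loop can thus be read from its itinerary.

- **Trapped.** If the run lengths are bounded, $z$ stays bounded.
- **Ejected.** If $s_k$ is eventually equal to $\pm$, then $z\to\pm\infty$.
- **Oscillatory.** If the runs are finite but of unbounded length, then $\limsup|z|=\infty$, although the loop returns to $z=0$ infinitely often.

The same holds in the past. By Theorem 1, every combination of past and future types occurs at every $E\ge E_0$. This includes permanent trapping of a loop arriving from infinity. The oscillatory type is absent from the effective-potential classification of [6].

Let $\Sigma_m$ be the set of sequences with runs of length at most $m$. Let $\Lambda_m$ be the set of points whose full orbit lies in $D$ and has itinerary in $\Sigma_m$. This set is compact and invariant, and by Theorem 1 the itinerary maps it continuously onto $\Sigma_m$.

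Counting sequences by their run lengths shows that the shift on $\Sigma_m$ has entropy $\ln\chi_m$, where $\chi_m>0$ solves $\sum_{j=1}^m\chi_m^{-j}=1$. Since $\chi_m\to2$,

$$\sup_m\,h_{\rm top}(T|_{\Lambda_m})\ge\ln2\qquad\text{for every }E\ge E_0.\tag{28}$$

### 4.4 Horseshoes and non-integrability

Fix $m\ge2$. By (24), $\Lambda_m$ lies in two compact rectangles independent of $E$, one on each side of $u=0$. Take two points $(u,v)$ and $(\tilde u,\tilde v)$ of the same rectangle, and average $DT$ over the segment joining them. By Proposition 2, $T$ acts on their difference $(\Delta u,\Delta v)$ by a matrix

$$B=\begin{pmatrix}1+d&1\\ d&1\end{pmatrix}+o(1),\qquad B^{-1}=\begin{pmatrix}1&-1\\-d&1+d\end{pmatrix}+o(1),\qquad d=\frac1{u\tilde u},\tag{29}$$

uniformly as $E\to\infty$. Here $d$ lies between two positive constants depending on $m$.

For large $E$, the matrix $B$ maps the cone $\Delta u\,\Delta v\ge0$ strictly inside itself. On that cone it expands the norm $|\Delta u|+|\Delta v|$ by at least a fixed factor greater than one. The matrix $B^{-1}$ does the same on the cone $\Delta u\,\Delta v\le0$. For $B=DT$ this is the cone criterion for uniform hyperbolicity [10].

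Two distinct orbits with the same itinerary would now separate exponentially in the future or in the past. This is impossible in bounded rectangles. The itinerary map $\Lambda_m\to\Sigma_m$ is therefore a homeomorphism.

Next let $F$ be a smooth integral of motion, restricted to the section. Since $\Sigma_2$ has a dense orbit, $F$ is constant on $\Lambda_2$, and we may take the constant to be zero.

Any sequence in $\Sigma_2$ can be altered arbitrarily far in the future. Each point of $\Lambda_2$ is therefore a limit of other points of $\Lambda_2$ with the same past. The differences lie in the first cone, since otherwise they would grow without bound in the past. Altering the far past similarly gives differences that stay in the second cone at all future times. These are images of that cone under $B^{-1}$, so they lie in a closed cone strictly inside it.

Thus $\Lambda_2$ accumulates at each of its points along two independent directions. Any smooth function vanishing on $\Lambda_2$ must have vanishing gradient there. By induction, all derivatives of $F$ vanish on $\Lambda_2$. This gives:

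**Theorem 2.** *For an attracted loop and each $m\ge2$, there is $E_m$ such that for $E\ge E_m$ the set $\Lambda_m$ is uniformly hyperbolic and $T|_{\Lambda_m}$ is conjugate to the shift on $\Sigma_m$. If the background is real-analytic and $E\ge E_2$, every real-analytic integral is constant on the component of the energy surface containing $\Lambda_2$.*

The simplest orbit has alternating signs. The period-two solution of (1) is $u_k=\pm\frac12$, for which $d=4$ and the expanding eigenvalue in (29) is $3+2\sqrt2$. One oscillation lasts $\Delta t=\pi E\,[1+o(1)]$. The contraction heights and the Lyapunov exponent of this orbit therefore satisfy, as $E\to\infty$,

$$z\sim\pm\sqrt{\pi\big(ME-\tfrac12\Omega Q\big)},\qquad\lambda_{\rm Lyap}\sim\frac{\ln(3+2\sqrt2)}{\pi E}.\tag{30}$$

## 5 String loop ejection and dimension of the basin boundary

Let $\mathcal B_\pm$ be the sets of points of the section whose trajectories are ejected to $z=\pm\infty$. Take $E\ge E_m$ and a point of $\Lambda_m$. Replace the terms $k>I$ of its itinerary by a constant sign. Theorem 1 provides an orbit with the new itinerary, and this orbit is ejected in the chosen direction.

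By (27), a subsequence of these orbits converges as $I\to\infty$ to an orbit in $D$ with the original itinerary. By Theorem 2 the limit is the original orbit. Hence

$$\Lambda_m\subset\partial\mathcal B_+\cap\partial\mathcal B_-.\tag{31}$$

To bound the dimension of this set from below, we use itineraries whose run lengths all lie in $[m,2m]$, with $m\ge16$. Each run offers $m+1$ choices. We shall show that it stretches distances by little more than a factor $m$. In this section $C$ and $c$ are independent of $m$, and $E$ is large depending on $m$.

### 5.1 Heights and stretching along a run

Consider a positive run $u_1,\dots,u_l$ with $m\le l\le2m$; negative runs are treated in the same way. By (23) and (24),

$$u_{j+1}-2u_j+u_{j-1}\le-\frac1{2u_j},\qquad 1\le j\le l.\tag{32}$$

Let $1\le k\le l/8$, $\beta=u_{k+1}/k$ and $i=\lceil l/2\rceil$. Concavity and $u_1>0$ give $u_{k+1}-u_k\le\beta$, and $u_j\le\beta(j-1)$ for $k<j\le l$. Summing (32) from $k+1$ to $i$, we find

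$$u_{i+1}-u_i\le\beta-\frac1{2\beta}\ln\frac l{2k}.$$

On the other hand $0<u_l\le u_i+(l-i)(u_{i+1}-u_i)$ and $u_i\le\beta(l-i)$, so $u_{i+1}-u_i>-\beta$. Therefore $4\beta^2\ge\ln(l/2k)$.

The same argument applies from the other end of the run, and concavity then gives $u_j\ge cl$ in the middle part. With $k_j=\min(j-1,l-j)$ we obtain

$$u_j^2\ge c\,k_j^2\ln\frac l{k_j}\quad(1<j<l),\qquad u_1^2,\ u_l^2\ge\frac c{\ln m},\tag{33}$$

where the last bound comes from (24).

Now take two such orbits sharing this run, and put $d_j=1/(u_j\tilde u_j)$. We first omit the $o(1)$ terms in (29). Step $j$ then reads $\Delta v'=\Delta v+d_j\Delta u$, $\Delta u'=\Delta u+\Delta v'$. Introduce the norms

$$\|\Delta\|_j=\max\big(|\Delta u|/j,\ |\Delta v|\big),\qquad\|\Delta\|_j^*=|\Delta u|+(l+2-j)|\Delta v| .$$

The triangle inequality gives

$$\|\Delta'\|_{j+1}\le(1+jd_j)\,\|\Delta\|_j,\qquad\|\Delta'\|^*_{j+1}\le[1+(l+2-j)d_j]\,\|\Delta\|_j^*,\qquad \|\Delta\|_j^*\le(l+2)\|\Delta\|_j .$$

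Use the first norm for $j\le l/2$ and the second afterwards. Over the whole run, $|\Delta u|+|\Delta v|$ grows by at most

$$(l+2)\prod_{j=1}^l[1+(k_j+2)d_j]\le Cm(\ln m)^2\exp\Big(C\sum_{1\le k\le l/2}\frac1{k\ln(l/k)}\Big).\tag{34}$$

Splitting the sum into dyadic blocks shows that it is $O(\ln\ln m)$. The product matrix has determinant one, so its inverse obeys the same bound up to a factor two. The $o(1)$ terms in the at most $2m$ factors cost at most another factor two for large $E$. One run therefore stretches distances, forwards or backwards, by at most

$$\Theta=m(\ln m)^C.\tag{35}$$

### 5.2 Hausdorff dimension

Let $\Gamma\subset\Lambda_{2m}$ consist of the points with all run lengths in $[m,2m]$ and with a positive run starting at $k=0$. By Theorem 2, these points correspond one-to-one to sequences of run lengths $(l_i)\in\{m,\dots,2m\}^{\mathbb Z}$. Give $\Gamma$ the uniform product measure.

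Suppose two such sequences agree for $|i|<I$ but differ at $i=I$ or $i=-I$. After at most $I$ common runs and $2m+1$ further steps, forwards or backwards, the two orbits lie in different rectangles. The maps $T^{\pm1}$ are Lipschitz on $\Lambda_{2m}$. By (35), the initial points are therefore at distance at least $c_m\Theta^{-I}$, with $c_m>0$ independent of $I$.

A subset of $\Gamma$ of diameter less than $c_m\Theta^{-I}$ thus has measure at most $(m+1)^{-2I}$. We apply the mass distribution principle [11]: a set carrying a probability measure with $\mu(U)\le\text{const}\cdot(\operatorname{diam}U)^s$ for all small $U$ has Hausdorff dimension at least $s$. It gives $\dim_H\Gamma\ge2\ln(m+1)/\ln\Theta$. Together with (31), this proves:

**Theorem 3.** *For an attracted loop, each $m\ge16$, and all sufficiently large $E$ depending on $m$,*

$$\dim_H\Lambda_{2m}\ge2-C\,\frac{\ln\ln m}{\ln m}.$$

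*Consequently, on the two-dimensional Poincaré section,*

$$\lim_{E\to\infty}\dim_H(\partial\mathcal B_+\cap\partial\mathcal B_-)=2 .$$

This is consistent with the slow growth of the box-counting dimension seen in [2] on a different slice of initial data. The limiting value is reached without any contribution from capture by the black hole.

## 6 Conclusion

For the charged loops of [6], the question of whether chaotic motion exists has a complete answer. In the RN background it exists for every $M>0$ and all $Q$, $\Omega$ and $n$. In the flat Coulomb field it exists if and only if $\Omega Q<0$.

The chaos requires no horizon, photon sphere or strong field. It occurs in every background satisfying (3), always with the same limiting map (23), the same set of realized itineraries and the same limiting dimension of the ejection boundary.

The parameter $M$ in (3) is the ADM energy of the slices $t=\text{const}$. By the positive energy theorem [12, 13], complete asymptotically flat initial data obeying the dominant energy condition have $M>0$ unless they are data for Minkowski spacetime. Among backgrounds of the form (2)–(3) with such data, only flat spacetime can therefore be free of string loop chaos.

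These results concern exactly axisymmetric test loops without radiation or self-force. We have not computed the thresholds $E_0$ and $E_m$, and Theorems 1–3 say nothing about lower energies, where regular oscillations around stable equilibria occur [6].

## Appendix A Kerr–Newman background

Let $\bar r$ be the Boyer–Lindquist radius, $a$ the spin parameter, and

$$\Sigma=\bar r^2+a^2\cos^2\theta,\qquad\Delta=\bar r^2-2M\bar r+a^2+Q^2 .$$

For large $\bar r$ define the quasi-isotropic radius $r$ by

$$\bar r=r+M+\frac{M^2-a^2-Q^2}{4r},$$

so that $d\bar r/\sqrt\Delta=dr/r$. With $x=r\sin\theta$ and $z=r\cos\theta$, the spatial metric is

$$\gamma=\frac\Sigma{r^2}\,d\mathbf r^2+\frac{a^2}{r^4}\Big(1+\frac{2M\bar r-Q^2}\Sigma\Big)(x^1dx^2-x^2dx^1)^2 ,$$

where $x^1,x^2$ in the last factor are the Cartesian coordinates. Writing $\Xi=(\bar r^2+a^2)^2-a^2\Delta\sin^2\theta$, we also have

$$N^2=\frac{\Sigma\Delta}\Xi,\qquad w=\frac{a(2M\bar r-Q^2)}\Xi,\qquad A=-\frac{Q\bar r}\Sigma\,(dt-a\sin^2\theta\,d\phi).$$

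Since $\Sigma/r^2=1+2M/r+O(r^{-2})$ and $\sin\theta=x/r$, all of (3) follows. No inequality between $M^2$ and $a^2+Q^2$ is needed, so naked singularities are included. The RN background is the case $a=0$.

## Appendix B Convergence of derivatives

Let the initial point range over a compact neighbourhood of a given compact subset of $\{u\ne0\}$. Constants may now depend on this neighbourhood. By (19) and (20), $y$ and $p$ are bounded uniformly in $E$. Also $\sigma$ is comparable to $\sigma_0\ge c\epsilon$.

At fixed $\psi$, regard all quantities as functions of $(\alpha,y,p)$. By (10) and (11), the derivatives of any fixed order satisfy the following bounds:

- those of $\xi$ and $\partial_\eta\psi$ are $O(|\xi|)$;
- those of $\boldsymbol\rho$ are $O(\sigma)$;
- those of $\eta$, $\epsilon p$ and $\partial_\xi\psi$ are $O(1)$.

By the chain rule, a function of $\boldsymbol\rho$ whose $j$-th derivatives are $O(\rho^{-k-j})$ has $(\alpha,y,p)$-derivatives $O(\sigma^{-k})$. Applying this to (8) and (9), we see that the derivatives of

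$$W,\qquad \dot y-p,\qquad\dot\psi-1=\partial_\xi\psi\cdot\partial_\eta W-\partial_\eta\psi\cdot\partial_\xi W$$

are $O(\epsilon)$, while those of

$$\dot p=-\frac{\epsilon^2by}{2\pi\rho^3}-\epsilon^{-2}\partial_yR$$

are $O(\epsilon^2/\sigma^3)$. Implicit differentiation of (13) shows that $\alpha$ has bounded derivatives in $(y,p)$.

The first and second $(y,p)$-derivatives of the right-hand sides of (14) are therefore bounded along the trajectory by $C(1+\epsilon^2/\sigma_0^3)$. By (16), the integral of this bound over one oscillation is bounded uniformly in $E$. Gronwall's inequality, applied to the first and second variational equations, then bounds $T$ in $C^2$ uniformly in $E$.

By (21), $T\to T_\infty$ uniformly on the neighbourhood. The Arzelà–Ascoli theorem now gives convergence in $C^1$.

## References

[1] A. L. Larsen, *Chaotic string-capture by black hole*, Class. Quantum Grav. **11**, 1201 (1994), hep-th/9309086.

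[2] A. V. Frolov and A. L. Larsen, *Chaotic scattering and capture of strings by black hole*, Class. Quantum Grav. **16**, 3717 (1999), gr-qc/9908039.

[3] T. Jacobson and T. P. Sotiriou, *String dynamics and ejection along the axis of a spinning black hole*, Phys. Rev. D **79**, 065029 (2009), arXiv:0812.3996.

[4] M. Kološ and Z. Stuchlík, *Dynamics of current-carrying string loops in the Kerr naked-singularity and black-hole spacetimes*, Phys. Rev. D **88**, 065004 (2013), arXiv:1309.7357.

[5] P. Basu, P. Chaturvedi and P. Samantray, *Chaotic dynamics of strings in charged black hole backgrounds*, arXiv:1607.04466.

[6] T. Oteev, M. Kološ and Z. Stuchlík, *Charged string loops in Reissner–Nordström black hole background*, arXiv:1804.07570.

[7] A. Stepanchuk and A. A. Tseytlin, *On (non)integrability of classical strings in p-brane backgrounds*, arXiv:1211.3727.

[8] R. L. Devaney, *The baker transformation and a mapping associated to the restricted three body problem*, Commun. Math. Phys. **80**, 465 (1981).

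[9] F. Lenarduzzi, *Recoding the classic Hénon–Devaney map*, arXiv:1912.06293.

[10] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).

[11] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications* (Wiley, 1990), Ch. 4.

[12] R. Schoen and S.-T. Yau, *Proof of the positive mass theorem. II*, Commun. Math. Phys. **79**, 231 (1981).

[13] E. Witten, *A new proof of the positive energy theorem*, Commun. Math. Phys. **80**, 381 (1981).
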